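\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=3cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\d}{\,{\rm d}}

\begin{document}
\title{Optimal regularity for quasilinear thin obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal regularity of Lipschitz solutions to quasilinear variational inequalities with a thin obstacle, in every dimension and for arbitrary $C^2$ obstacles on $C^2$ hypersurfaces. If the derivative of the vector field with respect to the gradient is Dini continuous, solutions are $C^{1,1/2}$ on both sides of an interior obstacle. The same holds for boundary obstacles in the variational case, and for non-symmetric operators we find the sharp smaller exponent. This covers Nitsche's problem for minimal graphs. The Dini condition cannot be weakened, even for convex energies and zero obstacle. It is, however, superfluous for isotropic energies in the flat boundary problem.
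\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the thin obstacle problem for quasilinear elliptic operators, that is, the variational inequality
\begin{equation}\label{VI}
\int_\Omega F(x,u,\nabla u)\cdot\nabla\zeta+F_0(x,u,\nabla u)\,\zeta\d x\ge0
\end{equation}
in a bounded open set $\Omega\subset\R^n$, $n\ge2$, where
\begin{itemize}
\item the obstacle $\psi\in C^2(\Sigma)$ is given on a $C^2$ hypersurface $\Sigma$, which either divides $\Omega$ into two parts (\emph{interior problem}) or is a relatively open portion of $\partial\Omega$, with $\Omega$ on one side of it (\emph{boundary problem});
\item a \emph{solution} is a Lipschitz function $u$, with $u\ge\psi$ on $\Sigma$, such that \eqref{VI} holds for every Lipschitz $\zeta$ with compact support in $\Omega\cup\Sigma$ and $u+\zeta\ge\psi$ on $\Sigma$;
\item $F(x,z,p)$ and $F_0(x,z,p)$ are of class $C^1$ on $\overline\Omega\times\R\times\R^n$, and $\langle D_pF\,\xi,\xi\rangle>0$ for all $\xi\neq0$.
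\end{itemize}
We denote by $\omega$ a bounded nondecreasing function, with $\omega(0^+)=0$, such that
\[
|D_pF(x,z,p)-D_pF(x,z,q)|\le\omega(|p-q|)\qquad\text{for }|z|,|p|,|q|\le\|u\|_{W^{1,\infty}}+1 .
\]
The contact set is $\Lambda_u:=\{x\in\Sigma:u=\psi\}$, and the free boundary $\Gamma_u$ is its boundary in $\Sigma$.

The main examples are the constrained minimizers of $\int f(x,u,\nabla u)$, for which $F=\nabla_pf$. The area integrand gives the problem introduced by Nitsche \cite{Nit}. For the existence of Lipschitz solutions see \cite{GM,Giu}.

\subsection{Previous results}
For the Laplacian, Athanasopoulos and Caffarelli \cite{AC} proved that solutions are $C^{1,1/2}$ on each side of $\Sigma$, which is optimal. R\"uland and Shi \cite{RS} extended this to linear operators with $C^{0,\alpha}$ coefficients, $\alpha>1/2$, by the linearization method of Andersson \cite{And}. Their theorem does not apply directly to \eqref{VI}: the coefficients obtained by freezing $\nabla u$ are in general no better than $C^{0,1/2}$, and in the interior problem they jump across $\Lambda_u$. A constant oblique boundary condition corresponds to the half Laplacian with drift, and it lowers the exponent. This was found by Fern\'andez-Real and Ros-Oton \cite{FR}, and the endpoint estimate is due to Figalli, Ros-Oton and Serra \cite{FRS}.

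\medskip

For the general problem \eqref{VI}, Frehse \cite{Fre} proved the continuity of the tangential derivatives. Di Fazio and Spadaro \cite{DFS} showed that solutions are $C^1$ on each side of $\Sigma$, and $C^{1,\alpha}$ for some $\alpha>0$ in the boundary problem. To our knowledge, no H\"older estimate for the gradient was available for the interior problem in this generality.

\medskip

The exponent $1/2$ has been reached in special cases. For minimal surfaces it was obtained by Focardi and Spadaro \cite{FoSp} with a flat obstacle, while Fern\'andez-Real and Serra \cite{FS} proved $C^{1,\alpha}$ estimates for all $\alpha<1/2$ with curved obstacles. Abbatiello, Andreucci and Spadaro \cite{AAS} proved $C^{1,1/2}$ regularity for the boundary problem with $\Sigma$ flat, $\psi=0$ and $f(p)=h(|p|)$, where $h''(t)=1+O(t)$. They left open the case of more general operators and obstacles, starting with Nitsche's problem.

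\subsection{Main results: optimal regularity}
In the boundary problem the exponent depends on the antisymmetric part of $D_pF$. For $x\in\Gamma_u$ let $A^s$ and $A^a$ be the symmetric and antisymmetric parts of $A=D_pF(x,u(x),\nabla u(x))$, let $\nu$ be a unit normal to $\Sigma$ at $x$, and set
\begin{equation}\label{gammax}
\gamma(x):=\frac12-\frac1\pi\arctan\sqrt{\frac{\langle (A^s)^{-1}A^a\nu,A^a\nu\rangle}{\langle A\nu,\nu\rangle}}\in\Big(0,\frac12\Big].
\end{equation}
This is a continuous function, and it equals $1/2$ if $F=\nabla_pf$.

\begin{theorem}\label{t.main}
Let $u$ be a solution of \eqref{VI}. In the interior problem let $\gamma=1/2$. In the boundary problem let $\gamma\in(0,1/2]$ satisfy $\gamma\le\gamma(x)$ for all $x\in\Gamma_u$. Then every point of $\Sigma$ has a neighborhood in which, on each side of $\Sigma$ and up to $\Sigma$,
\begin{equation}\label{modulus}
|\nabla u(x)-\nabla u(y)|\le C|x-y|^{\gamma}\exp\Big(C\int_{|x-y|}^1\frac{\omega(s)}{s}\d s\Big).
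\end{equation}
In particular $u$ is $C^{1,\gamma'}$ there for every $\gamma'<\gamma$, and it is $C^{1,\gamma}$ under the Dini condition
\begin{equation}\label{Dini}
\int_0^1\frac{\omega(s)}s\d s<\infty .
\end{equation}
\end{theorem}

Thus Lipschitz minimizers of any $C^{2,\alpha}$ integrand with $D^2_pf>0$, and minimal graphs in particular, are $C^{1,1/2}$ above every $C^2$ thin obstacle, whether interior or on the boundary. The exponent $\gamma$ is attained by the explicit solutions \eqref{profile}. The exponential factor is sharp too, up to the value of $C$.

\begin{theorem}\label{t.example}
Let $\omega$ be concave, nondecreasing and positive on $(0,\infty)$, with $\omega(0^+)=0$. There are a uniformly convex $f\in C^2(\R^n)$, with $|D^2f(p)-D^2f(q)|\le C\omega(|p-q|)$, and a solution $u$ of the boundary problem in a half ball, with $F=\nabla f$, $F_0=0$, $\psi=0$, such that $\nabla u(0)=0$ and
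\[
|\nabla u(x^j)|\ge c\,|x^j|^{1/2}\exp\Big(\frac13\int_{|x^j|}^1\frac{\omega(s)}s\d s\Big)\qquad\text{along a sequence }x^j\to0 .
\]
The even extension of $u$ solves the interior problem. If \eqref{Dini} fails, then $u\notin C^{1,1/2}$.
\end{theorem}

The energy in this example is necessarily anisotropic. Indeed, the theorem of \cite{AAS} holds without any condition on the modulus of continuity of $h''$.

\begin{theorem}\label{t.iso}
Let $f(p)=h(|p|)$, with $h\in C^2([0,\infty))$, $h'(0)=0$ and $h''>0$. Every solution of the boundary problem in the half ball $B_1^+$, with $\Sigma$ its flat side $B_1'$, $F=\nabla f$, $F_0=0$ and $\psi=0$, belongs to $C^{1,1/2}_{\loc}(B_1^+\cup B_1')$.
\end{theorem}

We use no frequency function. At a free boundary point, either $u$ differs from a linear function by a term of order almost two, or at some scale it is close to a two-dimensional profile. In the second case an improvement of flatness shows that it stays close to a profile at all smaller scales. The amplitude of the profile changes by an amount \emph{linear} in the error, and this leads to \eqref{Dini}. We let the profile translate, so that no a priori H\"older estimate for the gradient is needed. For Theorem \ref{t.iso} we replace the profiles by exact solutions of the nonlinear problem, built by the hodograph transform. The error then disappears, and a monotonicity formula controls the growth of these solutions.

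The linearization is in the spirit of \cite{And,RS}, and dichotomies of this kind appear in \cite{CRS,FRS}. The oblique profiles and the scheme of their classification come from \cite{FR,CRS}. The quadratic barriers are adapted from \cite{ACS,FS,DFS}, and the scaling argument of Lemma \ref{l.decay} goes back to Simon \cite{Sim}.

\medskip

The proof also gives the regularity of the free boundary at points of subquadratic contact.

\begin{theorem}\label{t.fb}
Let $u$ be a solution of \eqref{VI}, assume \eqref{Dini}, and let $x_0\in\Gamma_u$. Then either $u-\psi=O(|x-x_0|^\beta)$ on $\Sigma$ for every $\beta<2$, or $\Gamma_u$ is an $(n-2)$-dimensional $C^1$ submanifold near $x_0$.
\end{theorem}

We do not study the remaining part of the free boundary, obstacles rougher than $C^2$, or degenerate operators.

\section{Preliminary estimates}
Apart from classical elliptic theory, the only result we take from the literature is the following.

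\begin{theorem}[{\cite[Theorems 1.1 and 3.1]{DFS}}]\label{t.C1}
The gradient of every solution of \eqref{VI} extends continuously to $\Sigma$ from each side.
\end{theorem}

\subsection{Normalized solutions}
Until Section \ref{s.proof} the obstacle is zero and $\Sigma=\{x_n=0\}$. We write $x=(x',x_n)$, $\n=(0,\dots,0,1)$, $B_r^+=B_r\cap\{x_n>0\}$ and $B_r'=B_r\cap\Sigma$. To treat the two problems together, we set $\Omega_r:=B_r$ in the interior problem and $\Omega_r:=B_r^+$ in the boundary problem. Local statements in $\Omega_r$ are meant up to $B_r'$. A \emph{slope} $m$ is any real number in the interior problem, and is $0$ in the boundary problem. We put
\[
\|w\|_r:=\Big(r^{-n}\int_{\Omega_r}w^2\d x\Big)^{1/2}.
\]

Fix $K\ge0$. Unless stated otherwise, constants depend only on $n$ and $K$. Let $b\in\Sigma$ with $|b|\le K$, and with $b=0$ in the interior problem. Define
\[
A_bp:=p+(b\cdot p)\n-p_nb,\qquad \B w:=\n\cdot A_b\nabla w=\partial_nw+b\cdot\nabla w .
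\]
The symmetric part of $A_b$ is the identity. We call $u\in H^1_{\loc}(\Omega_R)$ a \emph{normalized solution of size $(\delta,\kappa)$}, where $\delta\le1/2$, if $u\ge0$ on $\Sigma$ and
\begin{equation}\label{NVI}
\int_{\Omega_R}\big(A_b\nabla u+G(x,\nabla u)\big)\cdot\nabla\zeta+G_0(x)\zeta\d x\ge0
\end{equation}
for all $\zeta\in H^1$ that vanish near $\partial B_R$ and satisfy $u+\zeta\ge0$ on $\Sigma$. Here the data $(G,G_0)$ obey
\[
G(0,0)=0,\qquad|G(x,p)-G(y,q)|\le\delta|p-q|+\kappa|x-y|,\qquad|G_0|\le\kappa .
\]
A \emph{supersolution} satisfies \eqref{NVI} for $\zeta\ge0$, and a \emph{model solution} is a normalized solution of size $(0,0)$. Whenever we consider pointwise values or $\Gamma_u$, we assume $u$ continuous.

For $r,a>0$ and a slope $m$, the function
\[
u_{r,a,m}(x):=\frac{u(rx)-mrx_n}{a}
\]
is a normalized solution of size $(\delta,\kappa r^2/a)$, with data
\begin{equation}\label{data}
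\frac ra\Big[G\Big(rx,m\n+\frac arp\Big)-G(0,m\n)\Big],\qquad\frac{r^2}aG_0(rx).
\end{equation}
Indeed, constant vector fields do not contribute to \eqref{NVI} in the interior problem.

\subsection{Comparison estimates}

\begin{lemma}\label{l.comp}
Let $u,U$ be normalized solutions in $\Omega_1$ with the same $b$ and with data $(G,G_0)$, $(\tilde G,\tilde G_0)$. Set $g:=|G(x,\nabla U)-\tilde G(x,\nabla U)|+|G_0-\tilde G_0|$. For $r<1$,
\[
\|\nabla(u-U)\|_{L^2(\Omega_r)}\le C_r\big(\|u-U\|_1+\|g\|_{L^2}\big),\qquad
\sup_{\Omega_r}|u-U|\le C_r\big(\|u-U\|_{L^1}+\|g\|_{L^\infty}\big).
\]
The bound on $\sup(u-U)$ also holds if $U$ is only a supersolution with $U\ge0$ on $\Sigma$.
\end{lemma}

\begin{proof}
Let $w=u-U$, $k\ge0$, and $\zeta=\chi^2(w-k)^+$, with a cutoff $0\le\chi\le1$. On $\Sigma$ we have $u-\zeta\ge\min\{u,U\}\ge0$. Test the inequality for $u$ with $-\zeta$, the one for $U$ with $\zeta$, and add. Since $p\mapsto A_bp+G(x,p)$ is Lipschitz and strongly monotone,
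\[
\int\chi^2|\nabla(w-k)^+|^2\le C\int(\chi^2+|\nabla\chi|^2)\big((w-k)^+\big)^2+C\int_{\{w>k\}}\chi^2g^2 .
\]
If $U$ is a solution, the same holds for $-w$. The choice $k=0$ gives the first bound. The second is the local boundedness of functions in De Giorgi classes \cite[Chapter 7]{GiuB}, applied after an even reflection in the boundary problem.
\end{proof}

In the interior problem, testing with odd and even functions shows that the odd part of a model solution is harmonic, and that its even part is a model solution of the boundary problem. So it is enough to study the latter.

\begin{lemma}\label{l.model}
A model solution $v$ in $B_1^+$ is $C^1$ up to $B_1'$. For every unit vector $e\in\Sigma$, in $B_{1/2}^+$,
\[
|v|+|\nabla v|\le C\|v\|_1,\qquad\partial_{ee}v\ge-C\|v\|_1,\qquad|\partial_ev|\le C\|\partial_ev\|_{L^1(B_{3/4}^+)} .
\]
\end{lemma}

\begin{proof}
Let $\|v\|_1=1$. Lemma \ref{l.comp} with $U=0$ bounds $v$ locally in $H^1\cap L^\infty$. With $U=v(\cdot+se)$ and $s\to0$, it does the same for $\partial_ev$ and gives the last inequality. As $v$ is harmonic, it is locally bounded in $H^2$. Next take the supersolution $U=\frac12(v(\cdot+se)+v(\cdot-se))$. Locally $\|v-U\|_{L^2}\le Cs^2$, so $v-U\le Cs^2$, that is, $\partial_{ee}v\ge-C$.

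It follows that $\partial_{nn}v\le C$. Integrating downwards from the interior gives $\partial_nv\ge-C$. On the other hand, $\B v\in H^1_{\loc}$ is harmonic and has nonpositive trace on $\Sigma$ by \eqref{NVI}. Hence $\B v\le C$, and $\partial_nv\le C$. So $v$ is locally Lipschitz, and Theorem \ref{t.C1} applies.
\end{proof}

\begin{lemma}\label{l.cpt}
Let $u_j$ be normalized solutions in $\Omega_R$, bounded in $L^2$, with $b_j\to b$ and sizes tending to $(0,0)$. A subsequence converges in $H^1_{\loc}$ and locally uniformly to a model solution $v$.

Suppose also that $v=0$ on $\Sigma$ near a point $y\in B_R'$, and that the even part of $v$ (or $v$ itself, in the boundary problem) has $\partial_n<0$ at $y$ from above. Then $u_j=0$ on a fixed neighborhood of $y$ in $\Sigma$ for all large $j$.
\end{lemma}

\begin{proof}
Absorbing $A_{b_j}-A_b$ into $G_j$, we may take $b_j=b$. By Lemma \ref{l.comp} with $U=0$, the sequence is bounded in $H^1_{\loc}$, so a subsequence converges in $L^2_{\loc}$. By Lemma \ref{l.comp} with $U=u_l$, it is Cauchy in $H^1_{\loc}$. The limit $v$ is a model solution: if $\zeta$ is admissible for $v$ and $\chi$ is a cutoff equal to $1$ on its support, test with $\chi(v+\zeta-u_j)$. Since $v$ is locally Lipschitz, Lemma \ref{l.comp} with $U=v$ gives locally uniform convergence.

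For the second claim, subtract the same function $mx_n$ from $v$ and $u_j$, so that $v\le-2c|x_n|$ in $B_{2\rho}(y)\cap\Omega_R$ for some $c,\rho>0$. For $z\in B_\rho'(y)$ let
\[
P(x):=\mu\big(|x'-z'|^2-nx_n^2\big)-c|x_n|,\qquad\mu:=\frac{c}{(n+1+4K)\rho}.
\]
Then $P\ge0$ on $\Sigma$, and $P-v\ge\mu\rho^2$ on $\partial B_\rho(z)\cap\Omega_R$. Moreover $\Delta P=-2\mu$ off $\Sigma$, and $\pm\B P\le-c/2$ on the side $\pm x_n>0$ of $B_\rho'(z)$. On each side, the field $G_j(x,\nabla P)$ tends to zero in $W^{1,\infty}$. So for large $j$, independently of $z$, the function $P$ is a supersolution in $B_\rho(z)\cap\Omega_R$ for the data of $u_j$, and $P>u_j$ on the spherical boundary. Testing with $(u_j-P)^+$ gives $u_j\le P$, whence $u_j(z)=0$.
\end{proof}

Away from the free boundary we use the following standard estimate.

\begin{lemma}\label{l.away}
There is $\delta_0>0$ with the following property. If $u$ is a normalized solution of size $(\delta_0,\kappa)$ in $\Omega_1$ and $B_{2\rho}(y)\subset B_1\setminus\Gamma_u$, then the $C^{1,3/4}$ norm of $u$ in $B_\rho(y)\cap\Omega_1$, on each side of $\Sigma$, is at most $C_\rho(\|u\|_1+\kappa)$.
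\end{lemma}

\begin{proof}
On $B_{2\rho}(y)\cap\Sigma$ either $u\equiv0$ or $u>0$. So $u$ solves a Dirichlet problem, a conormal problem, or the equation across $\Sigma$. On a ball or half ball of radius $r$, compare $u$ with the solution of the corresponding constant coefficient problem, in which $G_0$ is dropped and $G$ is frozen at the center and at the mean of $\nabla u$. For the $L^2$ mean oscillation $O(r)$ of $\nabla u$ this gives
\[
O(sr)\le C(s+\delta_0s^{-n/2})\,O(r)+C_s\kappa r,\qquad 0<s<1 .
\]
Choose $s$ small, then $\delta_0$, and apply Campanato's criterion.
\end{proof}

\section{Global solutions}
Set
\[
\gamma_b:=\frac12-\frac1\pi\arctan|b|,\qquad\gamma_*:=\frac12-\frac1\pi\arctan K,\qquad\lambda:=2-\frac{\gamma_*}2 .
\]
For a unit vector $e\in\Sigma$ write $x\cdot e+i|x_n|=\rho\,{\rm e}^{i\vartheta}$, with $0\le\vartheta\le\pi$, and define
\begin{equation}\label{profile}
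\varphi_e(x):=\rho^{1+\gamma_e}\sin\big((1+\gamma_e)(\vartheta-\pi)\big),\qquad\gamma_e:=\frac12-\frac1\pi\arctan(b\cdot e).
\end{equation}
This function is harmonic off $\Sigma$. On $\Sigma\cap\{x\cdot e>0\}$ we have $\varphi_e>0$ and $\B\varphi_e=0$, because $\cot\pi\gamma_e=b\cdot e$. On $\Sigma\cap\{x\cdot e<0\}$ we have $\varphi_e=0$, and $\partial_n\varphi_e<0$ from above. Hence $\varphi_e$ is a model solution. Note that
\[
\gamma_*\le\gamma_b=\min_e\gamma_e,\qquad1+\gamma_e\le2-\gamma_*<\lambda<2 .
\]
If $b=0$, then $\varphi_e=\rho^{3/2}\cos(3\vartheta/2)$. In the plane we denote this function by $\varphi$.

\subsection{The linearized problem}
We say that $w\in H^1_{\loc}$ solves the \emph{mixed problem} if its trace vanishes on $\Sigma\cap\{x\cdot e<0\}$ and $\int A_b\nabla w\cdot\nabla\zeta=0$ for all compactly supported $\zeta\in H^1$ with the same property. As in Lemma \ref{l.comp}, such $w$ satisfy the Caccioppoli inequality and the local $L^2$--$L^\infty$ bound.

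\begin{lemma}\label{l.plane}
Let $w$ solve the mixed problem in $\{x_n>0\}$ and depend only on $(x\cdot e,x_n)$. If $\|w\|_R\le CR^\lambda$ for $R\ge1$, then $w=c_0\partial_e\varphi_e+c_1\varphi_e$.
\end{lemma}

\begin{proof}
Let $z=x\cdot e+ix_n$. The functions $\partial_ew-i\partial_nw$ and $\partial_e\varphi_e-i\partial_n\varphi_e={\rm const}\cdot z^{\gamma_e}$ are holomorphic. By the boundary conditions their quotient is real on $\R\setminus\{0\}$. It therefore extends to $\mathbb C\setminus\{0\}$ as a Laurent series $\sum a_jz^j$ with real coefficients. We have $\int_{|z|<R}|\nabla w|^2\le CR^{2\lambda}$ for $R\ge1$. By orthogonality of the powers, $a_j=0$ unless $0<j+1+\gamma_e\le\lambda$, that is, unless $j\in\{-1,0\}$.
\end{proof}

Consider the family
\[
\Phi(a,e,t,m):=a\,\varphi_e(x-te)+mx_n ,
\]
which is a $C^1$ function of its parameters with values in $C^0(\overline{\Omega_1})$. Let $T_e$ be the image of its differential at $(1,e,0,0)$. It consists of the functions
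\[
\xi=\dot a\,\varphi_e+D_e\varphi_e[\dot e]-\dot t\,\partial_e\varphi_e+\dot m\,x_n,\qquad\dot e\in\Sigma,\ \dot e\perp e,
\]
where $D_e$ is the derivative with respect to the parameter $e$. Explicitly, $D_e\varphi_e[\dot e]$ is the sum of $(x\cdot\dot e)\partial_e\varphi_e$ and a multiple of the derivative of \eqref{profile} in the exponent.

The elements of $T_e$ are in $H^1_{\loc}$ and satisfy the equation and the boundary conditions away from the set $\{x\cdot e=x_n=0\}$, which has zero capacity. So they solve the mixed problem. The four terms are linearly independent, and by compactness in $(b,e)$ we get $|\dot a|+|\dot e|+|\dot t|+|\dot m|\le C\|\xi\|_1$. Thus, with $e'=(e+\dot e)/|e+\dot e|$,
\begin{equation}\label{Taylor}
\sup_{\Omega_1}\big|\Phi(1+\dot a,e',t+\dot t,\dot m)-\Phi(1,e,t,0)-\xi\big|\le o(1)\|\xi\|_1\qquad\text{as }|t|+\|\xi\|_1\to0,
\end{equation}
uniformly in $b$ and $e$. Differentiating the homogeneity relation of $\varphi_e$ in $e$, we see that $T_e$ is invariant under dilations, and that
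\begin{equation}\label{Tgrowth}
\|\xi\|_R\le CR^{2-\gamma_*}(1+\log R)\|\xi\|_1\qquad\text{for }R\ge1 .
\end{equation}

\begin{lemma}\label{l.tele}
Let $T$ be $T_e$ or the space of the functions $mx_n$. Suppose that $w\perp T$ in $L^2(\Omega_1)$, and that $\min_{\xi\in T}\|w-\xi\|_R\le R^\lambda$ for $1\le R\le R_0$. Then $\|w\|_R\le CR^\lambda$ in the same range.
\end{lemma}

\begin{proof}
Let $\xi_i$ be the minimizer for the radius $\min\{2^i,R\}$, so that $\xi_0=0$. For $2^i<R$ we have $\|\xi_{i+1}-\xi_i\|_{2^i}\le C2^{i\lambda}$. By \eqref{Tgrowth}, $\|\xi_{i+1}-\xi_i\|_R\le C(2^{-i}R)^{\lambda'}2^{i\lambda}$ for a fixed $\lambda'<\lambda$. Now sum over $i$.
\end{proof}

\begin{lemma}\label{l.decay}
There is $C_1\ge1$ such that every solution $w$ of the mixed problem in $\Omega_1$ satisfies $\min_{\xi\in T_e}\|w-\xi\|_r\le C_1r^\lambda\|w\|_1$ for $0<r\le1$.
\end{lemma}

\begin{proof}
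We first show that a global solution with $\|w\|_R\le CR^\lambda$ for $R\geq 1$ belongs to $T_e$. In the interior problem its odd part is harmonic, hence a multiple of $x_n$, so we may work in the half space. Let $v,v'\in\Sigma$ be orthogonal to $e$. By difference quotients, $\partial_vw$ and $\partial_v\partial_{v'}w$ solve the mixed problem and are $O(R^{\lambda-1})$ and $O(R^{\lambda-2})$ in $B_R^+$. So the second one vanishes. Lemma \ref{l.plane} then gives $\partial_vw=(\dot e\cdot v)\partial_e\varphi_e$ for some $\dot e$ independent of $v$. Hence $w-D_e\varphi_e[\dot e]$ depends only on $(x\cdot e,x_n)$, and Lemma \ref{l.plane} shows that $w\in T_e$.

Now suppose that the lemma fails for solutions $w_j$ with $\|w_j\|_1=1$. We may assume that $b_j\to b$ and, after rotations, that $e$ is fixed. Let $d_j(r)$ be the minimum in the statement. There are radii $r_j$ such that $r_j^{-\lambda}d_j(r_j)\to\infty$ and $r_j$ maximizes $r^{-\lambda}d_j(r)$ over $[r_j,1]$. Necessarily $r_j\to0$. Let $\xi_j$ be the minimizer for the radius $r_j$. The functions $(w_j-\xi_j)(r_j\,\cdot)/d_j(r_j)$ have norm one and are orthogonal to $T_e$ in $L^2(\Omega_1)$. By Lemma \ref{l.tele} and the Caccioppoli inequality, they subconverge in $L^2_{\loc}$ to a global solution with the same two properties and with growth $CR^\lambda$. This contradicts the first part.
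\end{proof}

\subsection{Classification of model solutions}
The next result is a version of \cite[Theorem 4.1]{FR} for the local problem. We include a direct proof.

\begin{proposition}\label{p.Liouville}
Let $v$ be a global model solution with $v(0)=0$ and $\|v\|_R\le CR^\lambda$ for $R\ge1$. Then either $v=mx_n-c|x_n|$ with $c\ge0$, or $v=mx_n+a\varphi_e(\cdot-te)$ with $a>0$ and $t\ge0$.
\end{proposition}

\begin{proof}
Again it suffices to consider the boundary problem. By Lemma \ref{l.model} on large balls, $\nabla v$ grows sublinearly and $v$ is convex in $x'$. So $\Lambda:=\Lambda_v$ is a closed convex set containing $0$. If $\Lambda=\Sigma$, odd reflection gives $v=-cx_n$. Assume $\Lambda\ne\Sigma$, and let $\mathcal C=\bigcap_{R\ge1}R^{-1}\Lambda$ be its recession cone.

\textsc{Step 1.} \emph{$\mathcal C$ has interior points in $\Sigma$.} Otherwise it has measure zero. Fix $\lambda'\in(\lambda,2)$, and let $R_j$ maximize $R^{-\lambda'}\|v\|_R$ over $[j,\infty)$. By Lemma \ref{l.cpt}, the functions $v_j=v(R_j\,\cdot)/\|v\|_{R_j}$ subconverge to a model solution $v_\infty\not\equiv0$, with $v_\infty(0)=0$ and growth at most $R^{\lambda'}$. On $\Sigma$, the functions $\B v_j$ are locally uniformly bounded and supported in $R_j^{-1}\Lambda$. So they tend to $0$ in $L^1_{\loc}(\Sigma)$, and $\B v_\infty=0$ on $\Sigma$. Being harmonic and sublinear, $\B v_\infty$ vanishes identically. Then $v_\infty(x)=v_\infty(x'-x_nb,0)$. This formula extends $v_\infty$ to a nonnegative harmonic function on $\R^n$ that vanishes at $0$, a contradiction.

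\textsc{Step 2.} \emph{Any two nonnegative tangential derivatives $w_1,w_2\not\equiv0$ of $v$ are proportional.} They are harmonic and continuous up to $\Sigma$. They vanish on $\Lambda$, and they are smooth with $\B w_i=0$ on $\Sigma\setminus\Lambda$. We claim that, for some $c_0>0$ and all $R$,
\begin{equation}\label{BH}
\frac{w_1}{w_1(R\n)}\ge c_0\frac{w_2}{w_2(R\n)}\qquad\text{in }B_R^+ .
\end{equation}
By scaling, take $R=1$ and $w_i(\n)=1$. Let $L=L(K)$ be large. Harnack's inequality and the Poisson formula in $\{x_n>s\}$ give $C\ge w_2(3L\n)\ge c\int_{|x'|<2L}w_2(x',s)\d x'$ for $0<s<2L$. Lemma \ref{l.model} then yields $w_2\le C_2$ in $B_L^+$. Set $s_0=(2n+2K^2)^{-1/2}$. By Harnack's inequality, $w_1\ge c_2>0$ in $B_L\cap\{x_n\ge s_0\}$. With $c_0=c_2/(2C_2)$, this proves \eqref{BH} at points $z$ with $z_n\ge s_0$.

If $z_n<s_0$, let $Y(x)=x'-x_nb$ and
\[
Q(x)=|Y(x)-Y(z)|^2-(n+K^2)x_n^2,\qquad D=\{|Y(x)-Y(z)|<1,\ 0<x_n<s_0\}\subset B_L^+ .
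\]
We have $\Delta Q<0$, and $\B Q=0$ on $\Sigma$. Also $Q\ge\frac12$ on the lateral boundary of $D$, $Q\ge-\frac12$ on its top, and $Q\ge0$ on its bottom. So $w_1-c_0w_2+2c_0C_2Q$ is nonnegative on the lateral boundary, on the top and on $\Lambda$. By the minimum principle and Hopf's lemma, it has no negative minimum in $D$ or on $\Sigma\setminus\Lambda$. Hence it is nonnegative at $z$. Since $Q(z)\le0$, \eqref{BH} follows.

Exchanging $w_1$ and $w_2$ and letting $R\to\infty$, we get $\sup(w_1/w_2)\le c_0^{-2}\inf(w_1/w_2)$ in $\{x_n>0\}$. Let $t$ be this infimum. If $w_1-tw_2$ were not zero, the same inequality would apply to it and give a contradiction.

\textsc{Step 3.} If $-e\in\mathcal C$, convexity gives $\partial_ev\ge0$ on $\Sigma$. The Phragm\'en--Lindel\"of principle extends this to the half space. By Steps 1 and 2, the linear map $e\mapsto\partial_ev$ on $\Sigma$ has rank one. Thus, for a suitable $e$, the function $v$ depends only on $(x\cdot e,x_n)$, and $\Lambda=\{x\cdot e\le t\}\cap\Sigma$ with $t\ge0$. Apply Lemma \ref{l.plane} to $v(\cdot+te)$. As $v$ is locally Lipschitz, the term $\partial_e\varphi_e$ is absent.
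\end{proof}

\section{Improvement of flatness}
The next lemma follows from Lemma \ref{l.cpt} by contradiction.

\begin{lemma}\label{l.contact}
For every $\tau\in(0,\frac14)$ there is $\bar\eps>0$ with the following property. Let $u$ be a normalized solution of size $(\bar\eps,\bar\eps)$ in $\Omega_1$, with $\|u-\varphi_e(\cdot-te)\|_1\le\bar\eps$ and $|t|\le\frac14$. Then, on $B'_{3/4}$, we have $u>0$ where $x\cdot e>t+\tau$ and $u=0$ where $x\cdot e<t-\tau$. In particular, $0\in\Gamma_u$ forces $|t|\le\tau$.
\end{lemma}

\subsection{A dichotomy}
Let $S(r):=\min_m\|u-mx_n\|_r$, the minimum being taken over slopes.

\begin{proposition}\label{p.dich}
For every $\eps>0$ there are $M,\delta_1>0$ such that the following holds. Let $u$ be a normalized solution of size $(\delta_1,1)$ in $\Omega_1$, with $\|u\|_1\le1$ and $0\in\Gamma_u$. Then either $S(r)\le Mr^\lambda$ for all $r\le1$, or this holds for $r_0\le r\le1$ and there are $a_0,m_0,e_0$ with
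\[
a_0\le CS(r_0),\qquad r_0^2/a_0\le\eps,\qquad\|u_{r_0,a_0,m_0}-\varphi_{e_0}\|_1\le\eps .
\]
\end{proposition}

\begin{proof}
Take counterexamples $u_j$ with $M=j\ge2$ and $\delta_1=1/j$. Let $r_j$ be the largest radius with $S_j(r_j)=jr_j^\lambda$, and let $m_j$ be the optimal slope for it. Then $r_j\to0$ and $r_j^2/S_j(r_j)\to0$. The functions $v_j:=(u_j)_{r_j,S_j(r_j),m_j}$ have $\|v_j\|_1=1$. By Lemma \ref{l.tele}, $\|v_j\|_R\le CR^\lambda$ for $1\le R\le1/r_j$.

By Lemma \ref{l.cpt}, they subconverge to a function $v$ as in Proposition \ref{p.Liouville}, with $\|v\|_1=1$. The choice of $m_j$ gives $m=0$. Since $0\in\Gamma_{v_j}$, the second part of Lemma \ref{l.cpt} excludes $v=-c|x_n|$ and $t>0$. So $v=\varphi_e/\|\varphi_e\|_1$. For large $j$ the second alternative then holds with $r_0=r_j$ and $a_0=S_j(r_j)/\|\varphi_e\|_1$, a contradiction.
\end{proof}

\subsection{Linearization}
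From now on we fix $\theta>0$ with $32\,C_1\theta^{\gamma_*/2}\le1$.

\begin{proposition}\label{p.lin}
There is $\sigma>0$ with the following property. Let $u,U,g$ be as in Lemma \ref{l.comp}. Assume that $u$ and $U$ have size $(\sigma,\sigma)$, and that $\|u-\varphi_e\|_1\le\sigma$ and $\|U-\varphi_e\|_1\le\sigma$. If $E\ge\|u-U\|_1+\sigma^{-1}\|g\|_{L^\infty}$, then there is $\xi\in T_e$ with
\[
\|\xi\|_1\le CE,\qquad\|u-U-\xi\|_\theta\le\tfrac1{16}\theta^{2-\gamma_*}E .
\]
\end{proposition}

\begin{proof}
Let $\xi$ be the best approximation of $u-U$ in $L^2(\Omega_\theta)$. The first bound holds because $\theta$ is fixed and $T_e$ is finite dimensional. Suppose that the second fails along a sequence with $\sigma_j\to0$, $b_j\to b$ and $e$ fixed. By Lemma \ref{l.comp}, the functions $w_j=(u_j-U_j)/E_j$ subconverge weakly in $H^1_{\loc}$ and strongly in $L^2_{\loc}$ to some $w$ with $\|w\|_1\le1$.

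By Lemma \ref{l.cpt}, for large $j$ both $u_j$ and $U_j$ vanish on any given compact subset of $B_1'\cap\{x\cdot e<0\}$. So $w=0$ there. They are also uniformly positive on compact subsets of $B_1'\cap\{x\cdot e>0\}$. Let $\zeta\in H^1$ be bounded and compactly supported, with zero trace on $\Sigma\cap\{x\cdot e<s\}$ for some $s>0$. For large $j$, equality holds in \eqref{NVI} for both $u_j$ and $U_j$, so
\[
\Big|\int A_{b_j}\nabla w_j\cdot\nabla\zeta\Big|\le C_\zeta\,\sigma_j\big(\|\nabla w_j\|_{L^2({\rm spt}\,\zeta)}+1\big)\to0 .
\]
By truncation and translation, such $\zeta$ are dense among the test functions of the mixed problem. Hence $w$ solves it. Lemma \ref{l.decay} gives $\min_{\xi\in T_e}\|w-\xi\|_\theta\le C_1\theta^\lambda\le\frac1{32}\theta^{2-\gamma_*}$, a contradiction.
\end{proof}

\subsection{Iteration}
Let $\varpi(s)\le\delta$ be the Lipschitz constant of $G(0,\cdot)$ on $\{|p|\le s\}$.

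\begin{proposition}\label{p.iter}
There are $\tau\in(0,\theta/8)$ and $\eps_*>0$ such that the following holds. Let $u$ be a normalized solution of size $(\eps_*,\kappa)$ in $\Omega_{r_0}$, with $0\in\Gamma_u$, and suppose that
\[
\kappa r_0^2/a_0\le\eps_*,\qquad\|u_{r_0,a_0,m_0}-\varphi_{e_0}\|_1\le\eps_* .
\]
Set $r_k=\theta^kr_0$ and $t_0=0$. Then there are $a_k,m_k,e_k,t_k$ and $E_k\le\tau$ such that $u_k:=u_{r_k,a_k,m_k}$ satisfies $\|u_k-\varphi_{e_k}(\cdot-t_ke_k)\|_1\le E_k$, with $|t_k|\le\tau$ and
\begin{gather}
a_{k+1}\le\theta^{1+\gamma_b}(1+CE_k)\,a_k,\qquad a_{k+1}\le\theta^{1+\gamma_*/2}a_k,\label{it1}\\
|m_{k+1}-m_k|\,r_k/a_k+|e_{k+1}-e_k|+|\theta t_{k+1}-t_k|\le CE_k,\label{it2}\\
E_{k+1}\le\tfrac14E_k+C(\varpi_{k+1}+2^{-k}),\qquad\text{where }\varpi_k:=\varpi(|m_k|+Ca_k/r_k).\label{it3}
\end{gather}
Moreover, Lemma \ref{l.contact} applies to every $u_k$ with this value of $\tau$.
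\end{proposition}

\begin{proof}
Choose $\tau$ so small that, whenever $|t|\le\tau$, $E\le\tau$ and $\|\xi\|_1\le CE$ as in Proposition \ref{p.lin},
\[
\|\varphi_e(\cdot-te)-\varphi_e\|_1\le\sigma/2,\qquad|\dot a|\le1/2,\qquad|t+\dot t|\le\theta/4,
\]
and the remainder in \eqref{Taylor} has norm $\|\cdot\|_\theta$ at most $\frac1{16}\theta^{2-\gamma_*}E$. Let $\bar\eps\le\min\{\tau,\sigma/2\}$ be given by Lemma \ref{l.contact}. We shall take $\eps_*$ much smaller than $\sigma\bar\eps$.

Let $U=\varphi_{e_k}(\cdot-t_ke_k)$, and assume inductively that
\[
|t_k|\le\tau,\qquad\eps_k:=\|u_k-U\|_1\le\bar\eps/2,\qquad\kappa_k:=\kappa r_k^2/a_k\le2^{-k}\eps_* .
\]
The function $U$ is a model solution with $|\nabla U|\le C$. By \eqref{data}, the function $g$ associated with $u_k$ and $U$ is at most $C(\varpi_k+\kappa_k)$. Set $E_k:=\eps_k+C\sigma^{-1}(\varpi_k+\kappa_k)$. Since $\varpi_k\le\eps_*$, we have $E_k\le\bar\eps$. Proposition \ref{p.lin} and \eqref{Taylor} give increments $\dot a,\dot e,\dot t,\dot m=O(E_k)$ such that
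\[
\|u_k-\Phi(1+\dot a,e',t_k+\dot t,\dot m)\|_\theta\le\tfrac18\theta^{2-\gamma_*}E_k .
\]
Define
\[
e_{k+1}=e',\qquad t_{k+1}=\frac{t_k+\dot t}\theta,\qquad m_{k+1}=m_k+\dot m\frac{a_k}{r_k},\qquad a_{k+1}=(1+\dot a)\theta^{1+\gamma_{e'}}a_k .
\]
Then \eqref{it1} and \eqref{it2} hold, and $a_{k+1}\ge\frac12\theta^{2-\gamma_*}a_k$. By the homogeneity of $\varphi_{e'}$ we get $\eps_{k+1}\le E_k/4$. Also $\kappa_{k+1}\le2\theta^{\gamma_*}\kappa_k\le\kappa_k/2$, and \eqref{it3} follows. Finally, $|t_{k+1}|\le\frac14$ and $0\in\Gamma_{u_{k+1}}$. Lemma \ref{l.contact} improves this to $|t_{k+1}|\le\tau$, which closes the induction.
\end{proof}

\section{Proof of the optimal regularity}\label{s.proof}

\begin{proposition}\label{p.growth}
There is $\delta_*>0$ such that every normalized solution of size $(\delta_*,1)$ in $\Omega_1$, with $\|u\|_1\le1$, $0\in\Gamma_u$ and $u(x)=o(|x|)$, satisfies
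\[
\|u\|_r\le Cr^{1+\gamma_b}\exp\Big(C\int_r^1\varpi(Cs^{\gamma_*/2})\frac{\d s}s\Big),\qquad0<r\le1 .
\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{p.dich} with $\eps=\eps_*/2$. On the range of radii where $S(r)\le Mr^\lambda$, the optimal slopes satisfy $|m(r)-m(r')|\le Cr^{\lambda-1}$ for $r/2\le r'\le r$. In the first alternative $m(r)\to0$, because $u=o(|x|)$. Summing, we get $\|u\|_r\le Cr^\lambda$, which is enough since $\lambda>1+\gamma_b$.

In the second alternative we apply Proposition \ref{p.iter}, with $a_0\le Cr_0^\lambda$. We have $\|u-m_kx_n\|_{r_k}\le Ca_k$, and $a_k/r_k$ decays geometrically by \eqref{it1}. Therefore $m_k\to0$, and \eqref{it2} gives
\begin{equation}\label{slopes}
|m_k|\le Ca_k/r_k\le Cr_k^{\gamma_*/2},\qquad\|u\|_{r_k}\le Ca_k,\qquad\varpi_k\le\varpi(Cr_k^{\gamma_*/2}).
\end{equation}
By \eqref{it3},
\[
\sum_{l<k}E_l\le C+C\sum_{l<k}\varpi_l\le C+C\int_{r_k}^1\varpi(Cs^{\gamma_*/2})\frac{\d s}s .
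\]
By \eqref{it1}, $a_k\le Cr_k^{1+\gamma_b}\exp(C\sum_{l<k}E_l)$. This proves the claim for $r\le r_0$. For $r\ge r_0$ we argue as in the first alternative, starting from $|m(r_0)|\le C\|u\|_{r_0}/r_0\le Cr_0^{\lambda-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Constants may now depend on $u$ and on the data.

\textsc{Step 1.} \emph{Normalization.} A $C^2$ change of variables and the subtraction of $\psi$ reduce us to $\Sigma=\{x_n=0\}$ and $\psi=0$. The hypotheses are preserved \cite[Section 2.1]{DFS}, with $\omega$ replaced by $C\omega(C\,\cdot)$. The number \eqref{gammax} is unchanged, since it is invariant under $A\mapsto cL^{-1}AL^{-T}$, $\nu\mapsto L^T\nu/|L^T\nu|$. Set $\hat F(x,p)=F(x,u(x),p)$, which is Lipschitz in $x$, and $G_0(x)=F_0(x,u,\nabla u)\in L^\infty$. Near a point of $\Sigma\setminus\Gamma_u$, Theorem \ref{t.C1} and the argument of Lemma \ref{l.away} give $u\in C^{1,3/4}$ on each side. So we work near a free boundary point. What follows is uniform for $x_0\in\Gamma_u$ in a neighborhood of it.

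The tangential gradient of $u$ vanishes at $x_0$, and $x_0$ is a limit of points of $\Sigma\setminus\Lambda_u$. By Theorem \ref{t.C1}, in the interior problem the two one-sided gradients at $x_0$ therefore agree. In the boundary problem, for the same reason, $\hat F(x_0,\nabla u(x_0))\cdot\n=0$. In both cases $p_0:=\nabla u(x_0)$ is parallel to $\n$, and the constant field $\hat F(x_0,p_0)$ does not contribute to \eqref{VI}. Translate $x_0$ to the origin and let $A=D_p\hat F(0,p_0)$. Then $u-p_0\cdot x$ solves the variational inequality with the field $Ap+G(x,p)$, where
\[
G(x,p)=\hat F(x,p_0+p)-\hat F(0,p_0)-Ap .
\]

Change variables by the upper triangular matrix $L$ with positive diagonal and $LL^T=A^s$. It preserves the two half spaces and makes $A^s$ the identity. A constant antisymmetric matrix does not contribute to the inequality in the interior problem. In the boundary problem the same is true if it annihilates $\n$. So we may replace $A$ by $A_b$, where $b=0$ in the interior problem and $b=A^T\n-\n$ in the boundary problem. In the latter case $\gamma_b=\gamma(x_0)$. Fix $K$ that bounds all these $|b|$.

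Finally, replace $G(x,p)$ by $G(x,\pi(p))$, where $\pi$ is the projection onto a small ball $\{|p|\le\bar p\}$, and perform a dilation $w\mapsto w(\bar rx)/\bar r$. By Theorem \ref{t.C1}, for small $\bar r$ the gradient takes values in that ball. Given $\delta>0$, we obtain in this way a normalized solution of size $(\delta,1)$ in $\Omega_1$. Its gradient is as small as we wish and vanishes at $0$, and $\varpi(s)\le C\omega(Cs)$. We fix $\delta\le\min\{\delta_0,\delta_*\}$.

\textsc{Step 2.} \emph{Growth.} Let $\varrho(r):=r^\gamma\exp(C\int_r^1\omega(s)\d s/s)$, with $C$ large. Proposition \ref{p.growth} and the substitution $s\mapsto Cs^{\gamma_*/2}$ in the integral give, for small $r$,
\begin{equation}\label{growth}
\big\|u(x_0+\cdot)-\nabla u(x_0)\cdot x\big\|_r\le Cr\varrho(r).
\end{equation}
For small $r$ the function $\varrho$ is increasing, $\varrho(r)\ge r^{1/2}$, and $\varrho(r)/r^{3/4}$ is decreasing.

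\textsc{Step 3.} \emph{Conclusion.} Comparing \eqref{growth} at two free boundary points $x_0,y_0$, with $r$ comparable to $|x_0-y_0|$, we get
\[
|\nabla u(x_0)-\nabla u(y_0)|\le C\varrho(|x_0-y_0|).
\]
Next let $x$ be a point with $d:={\rm dist}(x,\Gamma_u)=|x-x_0|>0$. Apply Lemma \ref{l.away} to the normalized solution at $x_0$, rescaled to a radius comparable to $d$. By \eqref{growth},
\[
|\nabla u(x)-\nabla u(x_0)|\le C\varrho(d),\qquad|\nabla u(x)-\nabla u(y)|\le C\varrho(d)\Big(\frac{|x-y|}d\Big)^{3/4}
\]
for $y$ on the same side as $x$ with $|x-y|\le cd$. For such $y$, the last bound is at most $C\varrho(|x-y|)$. If instead $|x-y|>cd$, both $x$ and $y$ are within $C|x-y|$ of their nearest free boundary points $x_0$ and $y_0$. Then \eqref{modulus} follows by the triangle inequality through $x_0$ and $y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.fb}]
Given $\beta<2$, enlarge $K$ so that $\lambda\ge\beta$. Normalize at $x_0$, and apply Proposition \ref{p.dich} with $\eps=\eps_*/2$. In the first alternative, Lemma \ref{l.comp} with $U=0$ gives $u\le Cr^\lambda$ on $B_r'$.

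Suppose that the second alternative occurs for some $\beta$. The normalization depends continuously on the base point. So Proposition \ref{p.iter} applies at every $y\in\Gamma_u$ near $x_0$, with the same $r_0,a_0,m_0,e_0$. By \eqref{Dini}, \eqref{it3} and \eqref{slopes}, $\sum_{l\ge k}E_l\to0$ uniformly in $y$. By \eqref{it2}, the vectors $e_k$ converge and $t_k\to0$, again uniformly.

Since $\nabla u$ is continuous, we may truncate $G$ on smaller and smaller balls, so that the size of $u_k$ tends to $(0,0)$. Lemma \ref{l.contact} now provides unit vectors $\nu(y)\in\Sigma$ with the following property. For every $\eta>0$ there is $r>0$, independent of $y$, such that on $B_r'(y)$
\[
u>0\ \text{ where }(x-y)\cdot\nu(y)>\eta|x-y|,\qquad u=0\ \text{ where }(x-y)\cdot\nu(y)<-\eta|x-y| .
\]
This forces $\nu$ to be continuous. It also shows that near $x_0$ each line of $\Sigma$ parallel to $\nu(x_0)$ meets $\Gamma_u$ exactly once. Thus $\Gamma_u$ is a $C^1$ graph with normal $\nu$.
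\end{proof}

\section{Isotropic energies}
Let $h$ be as in Theorem \ref{t.iso}. Dividing by a constant, we assume $h''(0)=1$. We begin with an exact planar solution.

\begin{lemma}\label{l.exact}
For $n=2$ there is a $C^1$ solution $U$ of the boundary problem near the origin, with $\nabla U(0)=0$, that has the following properties. The function $N(s):=\frac23\partial_1U(s,0)$ is increasing, and
\begin{gather}
V_s(x):=\frac{U(sx)}{sN(s)}\to\varphi\quad\text{in }C^1(\overline{B_2^+})\text{ as }s\to0,\label{Vs}\\
N(s)\le C(s/s')^{1/2}N(s')\qquad\text{for all small }0<s\le s' .\label{Nmono}
\end{gather}
\end{lemma}

\begin{proof}
We look for the Legendre transform of $U$ in the form $v(p)=R(\rho)\cos3\vartheta$, where $p=\rho\,{\rm e}^{i\vartheta}$ and $-\frac\pi2\le\vartheta\le0$. Put $q=\rho h''/h'$, which tends to $1$ as $\rho\to0$. The linear equation ${\rm cof}(D^2f):D^2v=0$ reads $R''+q(R'/\rho-9R/\rho^2)=0$. For $\mu=\rho R'/R$, with a dot denoting $\rho\frac{\d}{\d\rho}$, it becomes
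\begin{equation}\label{Riccati}
\dot\mu=\mu-\mu^2+q(9-\mu).
\end{equation}
The right-hand side is $9-\mu^2+o(1)$ as $\rho\to0$. So each interval $[3-\eta,3+\eta]$, $0<\eta\le 1$, is forward invariant for small $\rho$. The solutions with $\mu(\rho_i)=3$, where $\rho_i\to0$, therefore subconverge to a solution on an interval $(0,\rho_0)$ with $\mu\to3$ and $\dot\mu\to0$ as $\rho\to0$. Let $R=\exp\int\mu\d\rho/\rho$.

In complex notation,
\[
X(p):=\nabla v(p)=\frac{3R}\rho\,{\rm e}^{-2i\vartheta}\Big(1+\frac{\mu-3}3\,{\rm e}^{3i\vartheta}\cos3\vartheta\Big).
\]
The differential of $(\log\rho,\vartheta)\mapsto(\log|X|,\arg X)$ tends to ${\rm diag}(2,-2)$ as $\rho\to0$. Also $\arg X=0$ for $\vartheta=0$, and $\arg X=\pi$ for $\vartheta=-\frac\pi2$. Hence, for small $\rho_0$, $X$ is a $C^1$ diffeomorphism of the sector onto a punctured neighborhood of $0$ in the closed upper half plane. Define
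\[
U(X(p)):=p\cdot X(p)-v(p)=(\mu-1)R\cos3\vartheta,\qquad U(0):=0 .
\]
Then $\nabla U=X^{-1}$ and $D^2U=(D^2v)^{-1}$, so ${\rm div}\,\nabla f(\nabla U)=0$. On the positive axis, $U>0$ and $\partial_2f(\nabla U)=0$. On the negative axis, $U=0$ and $\partial_2f(\nabla U)<0$. So $U$ is a solution. The asymptotics of the differential give $\nabla U(sx)/\partial_1U(s,0)\to\bar z^{1/2}=\frac23\nabla\varphi$ uniformly on bounded sets, where $z=x_1+ix_2$. This is \eqref{Vs}.

It remains to prove \eqref{Nmono}. By \eqref{Riccati},
\[
q-1=\frac{\dot\mu}{9-\mu}+(\mu-3)+\frac{2(\mu-3)^2}{9-\mu}.
\]
Since $q-1=\rho\frac{\d}{\d\rho}\log(h'/\rho)$ and $\mu-3=\rho\frac{\d}{\d\rho}\log(R/\rho^3)$, we obtain the monotonicity formula
\[
\rho\frac{\d}{\d\rho}\log\frac{(9-\mu)\,h'(\rho)/\rho}{R/\rho^3}=\frac{2(\mu-3)^2}{9-\mu}\ge0 .
\]
The numerator $(9-\mu)h'/\rho$ tends to $6$. Therefore $R'(\rho)/\rho^2=\mu R/\rho^3$ is nonincreasing up to a bounded factor. As $N(R'(\rho))=\frac23\rho$, this is \eqref{Nmono}.
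\end{proof}

\begin{proof}[Proof of Theorem \ref{t.iso}]
At a free boundary point $\nabla u=0$. So the normalization of Section \ref{s.proof} has $b=0$, $\kappa=0$, and $G(p)=\nabla f(p)-p$ for $|p|\le\bar p$. We take $K=0$, so that $\gamma_*=\frac12$. By Step 3 of the proof of Theorem \ref{t.main}, it suffices to show that $\|u\|_r\le Cr^{3/2}$ for the normalized solution. We choose small constants in this order: $\tau$, $\eps$, $\delta$ (and hence $\bar p$), and finally $\|\nabla u\|_{L^\infty}$.

Apply Proposition \ref{p.dich}. We only need to treat $r\le r_0$ in the second alternative. Define $s_0$ by $N(s_0)=a_0/r_0$. Since $a_0/r_0\le C\|\nabla u\|_{L^\infty}$, the number $s_0$ is as small as we wish. Let $r_k=\theta^kr_0$. We claim that there are $s_k,e_k,t_k$, with $|t_k|\le\tau$ and $s_{k+1}=\theta s_k(1+O(2^{-k}\eps))$, such that
\[
u_k:=u_{r_k,\,r_kN(s_k),\,0},\qquad U_k(x):=V_{s_k}(x\cdot e_k-t_k,x_n)
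\]
satisfy $\|u_k-U_k\|_1\le E_k:=2^{1-k}\eps$. For $k=0$ this holds with $t_0=0$, by \eqref{Vs}.

Assume it for $k$. Because $f$ is isotropic, $u_k$ and $U_k$ are normalized solutions with the \emph{same} data $G(N(s_k)p)/N(s_k)$. So Proposition \ref{p.lin} applies with $g=0$ and $E=E_k$. It gives $\xi\in T_{e_k}$, with increments $\dot a,\dot e,\dot t=O(E_k)$. Consider the family
\[
W(\dot a,e,t)(x):=(1+2\dot a)^{-1}V_{s_k}\big((1+2\dot a)(x\cdot e-t,x_n)\big).
\]
If $V_{s_k}$ is replaced by $\varphi$, this is $\Phi((1+2\dot a)^{1/2},e,t,0)$. Its derivatives in the parameters involve only $V_{s_k}$ and $\nabla V_{s_k}$. By \eqref{Vs}, the expansion \eqref{Taylor} therefore holds for $W$, with an extra error $o(1)\|\xi\|_1$ as $s_0\to0$. Hence
\[
\|u_k-W(\dot a,e',t_k+\dot t)\|_\theta\le\tfrac18\theta^{3/2}E_k .
\]
Set $s_{k+1}=\theta(1+2\dot a)s_k$, $e_{k+1}=e'$ and $t_{k+1}=(t_k+\dot t)/\theta$. Then
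\[
(u_{k+1}-U_{k+1})(x)=\frac{N(s_k)}{\theta N(s_{k+1})}\big(u_k-W(\dot a,e',t_k+\dot t)\big)(\theta x).
\]
By \eqref{Vs}, $N(s_{k+1})\ge\frac12\theta^{1/2}N(s_k)$, so $\|u_{k+1}-U_{k+1}\|_1\le E_k/4$. As before, Lemma \ref{l.contact} gives $|t_{k+1}|\le\tau$. The claim follows.

In particular $s_k\le\min\{s_0,C\theta^ks_0\}$. By \eqref{Nmono} and $a_0\le Cr_0^\lambda$, we conclude that
\[
\|u\|_{r_k}\le Cr_kN(s_k)\le Cr_k\theta^{k/2}N(s_0)=Cr_k^{3/2}\,r_0^{-3/2}a_0\le Cr_k^{3/2}.\qedhere
\]
\end{proof}

\section{Sharpness of the Dini condition}

\begin{proof}[Proof of Theorem \ref{t.example}]
It is enough to consider $n=2$. In higher dimensions one adds the squares of the remaining components of $p$ to $2f$, and takes $u$ independent of the new variables. We write $z=x_1+ix_2$ and identify vectors with complex numbers.

\textsc{Step 1.} \emph{The energy.} Let $\Psi={\rm Re}\,z^{-3/2}$. This function is harmonic, vanishes on the negative axis, and has $\partial_2\Psi=0$ on the positive axis. The map $z\mapsto p=\bar z^{1/2}$ sends $D=B_1^+\setminus\overline{B_{1/4}}$ onto $D'=\{\frac12<|p|<1,\ p_1>0,\ p_2<0\}$. For $g_0\in C_c^\infty(D')$, a change of variables and an integration by parts give
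\[
c_0:=\int_D\nabla g_0(\bar z^{1/2})\cdot\nabla\Psi\d x=-6\int_{D'}\nabla g_0\cdot|p|^2p^{-5}\d p=-48\int_{D'}g_0\,\frac{\cos(6\arg p)}{|p|^4}\d p .
\]
So we can fix $g_0$ with $c_0=-2\pi$. Extend it evenly in $p_2$. With $\omega_j=\omega(2^{-j})$, set
\[
f(p)=\tfrac12|p|^2+g(p),\qquad g(p)=\sum_{j\ge j_0}\omega_j4^{-j}g_0(2^jp).
\]
The terms have disjoint supports, and $|D^2g(p)|+|p||D^3g(p)|\le C\omega(|p|)$. By the concavity of $\omega$, $f\in C^2$ and $D^2f$ has modulus of continuity $C\omega$. Moreover $|D^2g|\le\delta:=C\omega_{j_0}$, which is small for large $j_0$. Since $f$ is even in $p_2$, the even extension of a solution of the boundary problem solves the interior problem.

\textsc{Step 2.} \emph{The solution.} Let $u$ minimize $\int_{B_2^+}f(\nabla u)$ among the $H^1$ functions that equal $\varphi$ on the half circle and are nonnegative on $B_2'$. It is a normalized solution of size $(\delta,0)$. Lemma \ref{l.comp}, applied to its translates, gives $\partial_1u\in H^1_{\loc}$. The equation then gives $u\in H^2_{\loc}$ up to $B_2'$, so $u$ is continuous. Testing the inequalities for $u$ and $\varphi$ with their difference, we find $\|u-\varphi\|_{H^1}\le C\delta$. By Lemma \ref{l.contact}, $u$ has a free boundary point that tends to $0$ as $\delta\to0$. Translate it to the origin. For large $j_0$, Proposition \ref{p.iter} applies with $K=0$ and $r_0=a_0=1$.

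By Lemma \ref{l.contact}, every $u_k$ vanishes on $[-\frac12,-\frac\theta2]$ and is positive on $[\frac\theta2,\frac12]$. So near the origin $\Lambda_u$ is the negative half axis. Since $\varpi_k\to0$, we have $E_k\to0$ by \eqref{it3}, and $t_k\to0$ by \eqref{it2}. By Lemma \ref{l.away}, $u_k\to\varphi$ in $C^1$ on compact subsets of $(B_{1/2}^+\cup B_{1/2}')\setminus\{0\}$. Consequently $u$ is $C^1$ near the origin, $\nabla u(0)=0$, and
\begin{equation}\label{blow}
\frac{u(sx)}{s\,\partial_1u(s,0)}\to\frac23\varphi\qquad\text{in }C^1_{\loc}(\{x_2\ge0\}\setminus\{0\})\text{ as }s\to0 .
\end{equation}
In particular, we can choose $s_j\downarrow0$ with $\partial_1u(s_j,0)=2^{-j}$ and $s_{j+1}/s_j\to\frac14$.

\textsc{Step 3.} \emph{The growth.} The field $J=\Psi\,\nabla f(\nabla u)-u\nabla\Psi$ has divergence $\nabla g(\nabla u)\cdot\nabla\Psi$. Near the origin, its normal component vanishes on both half axes. Let $I_j$ be its outward flux through the half circle of radius $s_j$. By \eqref{blow} and $\nabla g(p)=o(|p|)$,
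\[
I_j=2^{-j}s_j^{-1/2}\Big(2\int_0^\pi\cos^2\frac{3\vartheta}2\d\vartheta+o(1)\Big)=2^{-j}s_j^{-1/2}(\pi+o(1)).
\]
Again by \eqref{blow}, $2^j\nabla u(s_jx)\to\bar z^{1/2}$. So for large $j$, only the $j$-th term of $g$ contributes to $\nabla g(\nabla u)$ on $B_{s_j}^+\setminus B_{s_{j+1}}$. The divergence theorem gives
\[
I_j-I_{j+1}=\omega_j2^{-j}s_j^{-1/2}(c_0+o(1))=-(2+o(1))\,\omega_jI_j .
\]
Hence $I_{j+1}\ge{\rm e}^{\omega_j}I_j$ for large $j$, and
\[
\partial_1u(s_j,0)=2^{-j}\ge c\,s_j^{1/2}\exp\Big(\sum_{i<j}\omega_i\Big).
\]
Finally, $s_j\ge8^{-j}$ for large $j$, and $\omega$ is nondecreasing. Therefore
\[
\sum_{0\le i<j}\omega_i\ge\int_{2^{-j}}^1\frac{\omega(s)}s\d s\ge\frac13\int_{8^{-j}}^1\frac{\omega(s)}s\d s\ge\frac13\int_{s_j}^1\frac{\omega(s)}s\d s ,
\]
and the theorem follows with $x^j=(s_j,0)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAS} A. Abbatiello, G. Andreucci, E. Spadaro, \emph{On the nonlinear thin obstacle problem}, Rev. Mat. Iberoam. (2025), doi:10.4171/RMI/1541; arXiv:2403.19487.
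\bibitem{And} J. Andersson, \emph{Optimal regularity for the Signorini problem and its free boundary}, Invent. Math. 204 (2016).
\bibitem{AC} I. Athanasopoulos, L. A. Caffarelli, \emph{Optimal regularity of lower dimensional obstacle problems}, Zap. Nauchn. Sem. POMI 310 (2004).
\bibitem{ACS} I. Athanasopoulos, L. A. Caffarelli, S. Salsa, \emph{The structure of the free boundary for lower dimensional obstacle problems}, Amer. J. Math. 130 (2008).
\bibitem{CRS} L. A. Caffarelli, X. Ros-Oton, J. Serra, \emph{Obstacle problems for integro-differential operators: regularity of solutions and free boundaries}, Invent. Math. 208 (2017).
\bibitem{DFS} L. Di Fazio, E. Spadaro, \emph{Regularity of solutions to nonlinear thin and boundary obstacle problems}, Adv. Math. (2022); arXiv:2105.01005.
\bibitem{FR} X. Fern\'andez-Real, X. Ros-Oton, \emph{The obstacle problem for the fractional Laplacian with critical drift}, Math. Ann. 371 (2018); arXiv:1610.04200.
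\bibitem{FS} X. Fern\'andez-Real, J. Serra, \emph{Regularity of minimal surfaces with lower dimensional obstacles}, J. Reine Angew. Math. 767 (2020); arXiv:1802.07607.
\bibitem{FRS} A. Figalli, X. Ros-Oton, J. Serra, \emph{Regularity theory for nonlocal obstacle problems with critical and subcritical scaling}, arXiv:2306.16008.
\bibitem{FoSp} M. Focardi, E. Spadaro, \emph{How a minimal surface leaves a thin obstacle}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020); arXiv:1804.02890.
\bibitem{Fre} J. Frehse, \emph{On Signorini's problem and variational problems with thin obstacles}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977).
\bibitem{GM} M. Giaquinta, G. Modica, \emph{Regolarit\`a lipschitziana per le soluzioni di alcuni problemi di minimo con vincolo}, Ann. Mat. Pura Appl. 106 (1975).
\bibitem{Giu} E. Giusti, \emph{Non-parametric minimal surfaces with discontinuous and thin obstacles}, Arch. Rational Mech. Anal. 49 (1972).
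\bibitem{GiuB} E. Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.
\bibitem{Nit} J. C. C. Nitsche, \emph{Variational problems with inequalities as boundary conditions or how to fashion a cheap hat for Giacometti's brother}, Arch. Rational Mech. Anal. 35 (1969).
\bibitem{RS} A. R\"uland, W. Shi, \emph{Optimal regularity for the thin obstacle problem with $C^{0,\alpha}$ coefficients}, Calc. Var. Partial Differential Equations 56 (2017); arXiv:1610.07961.
\bibitem{Sim} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997).
\end{thebibliography}
\end{document}
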